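# When Is a Higher-Order Language Compositional?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Higher-order abstract GSOS guarantees that strong bisimilarity is a congruence. For weak bisimilarity, the equivalence used in program reasoning, the known general results give sufficient conditions. We give a necessary and sufficient one. In a deterministic language that can delay a program by one step, weak bisimilarity is a congruence if and only if no operator can detect such a delay of an argument. Versions of the criterion hold for nondeterminism and for variable binding.

We then classify the compositional languages in the deterministic higher-order GSOS rule format. For specifications containing application and the identity combinator, compositionality is equivalent to the existence of an adequate semantics in Abramsky's Scott domain. For finite specifications it is also equivalent to macro-translatability into one fixed language, combinatory logic with a parallel convergence test.

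## 1 Introduction

Higher-order abstract GSOS [Goncharov et al. 2023] carries the mathematical operational semantics of Turi and Plotkin [1997] over to higher-order languages. The rules of a language are presented as a family of maps

$$\rho_{X,Y}\colon \Sigma(X\times B(X,Y))\to B(X,\Sigma^\star(X+Y)),$$

where $\Sigma$ describes the syntax and the mixed-variance functor $B$ describes the behaviour. Under mild hypotheses, strong bisimilarity is a congruence for every such law.

Strong bisimilarity counts reduction steps, so it separates a program $p$ from $I\,p$. Goncharov et al. name weak bisimilarity $\approx$, which ignores these steps, as the eventual goal of their programme. For $\approx$, congruence can fail, because an operator may test whether its argument is about to reduce. Beginning with Howe [1996], increasingly general conditions have been shown to prevent this. They do not say where the boundary lies.

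A second gap concerns denotational semantics. Higher-order laws generally have no final bialgebra. Goncharov et al. [2026] supply denotational models by other means, but these record reduction steps and are adequate for strong bisimilarity. One would also like to know which laws have a Scott semantics, in which such steps are invisible.

We answer the first question for a wide class of laws and the second for the basic rule format. The two answers coincide.

**Contributions.** Suppose that reduction is deterministic and that every program $p$ has a *delay* $\delta p$, which reduces to $p$ in one step. If $\approx$ is a congruence, then every operator $\mathsf f$ satisfies

$$\mathsf f(\dots,\delta p,\dots)\approx \mathsf f(\dots,p,\dots). \tag{1.1}$$

Our main result (Theorem 4.2) is that this one instance of congruence implies all others. No restriction on the shape of the rules is imposed. The theorem also covers nondeterministic reduction, where a delay may additionally jump ahead to reducts of $p$. Theorem 4.8 treats variable binding.

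For the rule format $\mathcal{HO}$ of Goncharov et al. [2023], we obtain a classification (Theorem 3.4). In any specification containing application and $I$, the following are equivalent:

- weak bisimilarity is a congruence;
- the single equation $I\,x=x$ holds in all contexts;
- weak similarity is a precongruence;
- the language has an adequate continuous semantics in the domain $D\cong[D\to D]_\bot$;
- if the specification is finite, it is macro-translatable into $\mathrm{SKI}_\parallel$, combinatory logic with parallel convergence.

Thus compositionality alone forces monotonicity and Scott continuity. Moreover, every finite compositional extension of $\mathrm{SKI}_\parallel$ is definitional, and $D$ is fully abstract for it (Corollary 5.7).

These results have limits. We do not treat probabilistic reduction, or programs that can both reduce and act as values. The classification concerns deterministic specifications only. Its semantics is always adequate, but it need not be fully abstract when parallel convergence is absent.

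**Organization.** Section 2 fixes the setting. Section 3 states the classification for combinatory languages. Section 4 proves the general criterion, and Section 5 derives the classification from it. Four routine proofs are in the appendix.

**Related work.** The closest work is by Urbat et al. [2023]. They show that weak similarity is a precongruence whenever the weak transitions form a lax bialgebra, that is, whenever each rule stays valid with its transitions read as weak ones. Urbat [2026] extends this approach to behavioural conformances. Dal Lago et al. [2017] and Hirschowitz and Lafont [2022] give other general forms of Howe's method. For first-order languages, see Bloom [1995], van Glabbeek [2011] and Tsampas et al. [2021]. These results give sufficient conditions, several in settings more general than ours. We are not aware of an earlier exact criterion for higher-order GSOS laws.

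We use Howe's closure construction and the relation lifting of Urbat et al. The new steps are to replace arguments by terms that perform the required weak transitions in a single step, and to carry out Howe's argument inside the congruence generated by $\approx$.

The domain $D$ and its full abstraction for parallel convergence are due to Abramsky [1990] and Abramsky and Ong [1993]. The approximation relation of Section 5, and its use in proving precongruence, are due to Pitts [1996, 1997]. Our universality result is in the spirit of de Simone [1985] and of the universality and maximality theorems for parallel PCF [Plotkin 1977; Longley and Normann 2015].

## 2 Preliminaries

### 2.1 Higher-Order Abstract GSOS

Except in Section 4.2, we work in the category of sets. Let $\Sigma$ be a possibly infinite signature of operators of finite arity. We write $\Sigma^\star X$ for the terms over $X$ and $\Lambda$ for the closed terms.

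A *higher-order GSOS law* is a family $\rho_{X,Y}$ as in the introduction that is natural in $Y$ and dinatural in $X$. Dinaturality means that for every $r\colon X\to X'$,

$$B(\mathrm{id},\Sigma^\star(r+\mathrm{id}))\circ\rho_{X,Y}\circ\Sigma(\mathrm{id}\times B(r,\mathrm{id}))=B(r,\mathrm{id})\circ\rho_{X',Y}\circ\Sigma(r\times\mathrm{id}). \tag{2.1}$$

Let $\mathrm{ev}\colon\Sigma^\star(\Lambda+\Lambda)\to\Lambda$ evaluate terms, and put $\hat\rho=B(\mathrm{id},\mathrm{ev})\circ\rho_{\Lambda,\Lambda}$. The *operational model* $\gamma\colon\Lambda\to B(\Lambda,\Lambda)$ is defined recursively by

$$\gamma(\mathsf f(p_1,\dots,p_n))=\hat\rho\bigl(\mathsf f((p_1,\gamma p_1),\dots,(p_n,\gamma p_n))\bigr).$$

We consider behaviours of the form

$$B(X,Y)=TY+F(X,Y).$$

Here $TY$ is the set of singleton subsets of $Y$ (the *deterministic case*) or of nonempty finite subsets of $Y$ (the *nondeterministic case*). The functor $F$ describes visible behaviour. The basic example is $F(X,Y)=Y^X$, but $F$ may also describe data, output or visible branching.

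We write $p\to p'$ if $\gamma p\in T\Lambda$ and $p'\in\gamma p$. The reflexive transitive closure of $\to$ is $\Rightarrow$. A term $p$ is a *value* if $\gamma p\in F(\Lambda,\Lambda)$. For $b,b'\in B(\Lambda,\Lambda)$, let $b\le b'$ mean that $b=b'$, or that both lie in $T\Lambda$ and $b\subseteq b'$.

**Assumptions 2.1.**

1. Each functor $F(X,-)$ preserves weak pullbacks.
2. The element $\hat\rho(\mathsf f((p_1,b_1),\dots,(p_n,b_n)))$ is monotone in $b_1,\dots,b_n$.
3. There is a map $\bigoplus\colon T\Lambda\to\Lambda$ with $\gamma(\bigoplus A)=A$. We put $\delta p=\bigoplus\{p\}$.

In the deterministic case, (2) is vacuous and (3) asks for a delay. In the nondeterministic case, (3) asks for finite choice. Condition (2) then holds for rules whose reduction premises select successors, provided only reduction conclusions use those successors.

### 2.2 Weak Bisimilarity

We write $\Delta$ for equality on $\Lambda$ and $R;S$ for relational composition. A relation is *compatible* if it is preserved by all operators, including constants; it is then reflexive. A *precongruence* is a compatible preorder, and a *congruence* is a compatible equivalence.

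Let $R,S$ be relations on $\Lambda$ with projections $r_1,r_2$ and $s_1,s_2$. We put $(b_1,b_2)\in F[R,S]$ if there is a *witness* $c\in F(R,S)$ such that

$$F(\mathrm{id},s_k)(c)=F(r_k,\mathrm{id})(b_k)\qquad(k=1,2).$$

For $F(X,Y)=Y^X$, this says that $b_1$ and $b_2$ send $R$-related inputs to $S$-related outputs. We abbreviate $F[\Delta,S]$ to $F[S]$.

**Lemma 2.2.** *The relation $F[R,S]$ is antitone in $R$ and monotone in $S$, the relation $F[\Delta]$ is reflexive, and $F[R,S];F[S']\subseteq F[R,\,S;S']$.*

**Definition 2.3.** A relation $S$ is a *weak simulation* if $p\mathrel S q$ implies:

1. if $p\to p'$, then $q\Rightarrow q'$ for some $q'$ with $p'\mathrel S q'$;
2. if $p$ is a value, then $q\Rightarrow w$ for some value $w$ with $(\gamma p,\gamma w)\in F[S]$.

*Weak similarity* $\lesssim$ is the greatest weak simulation, and *weak bisimilarity* $\approx$ is the greatest symmetric one. A language is *compositional* if $\approx$ is a congruence.

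By Lemma 2.2, weak simulations are closed under composition. Hence $\lesssim$ is a preorder and $\approx$ is an equivalence.

A *shortcut* for $q$ is a set $A\in T\Lambda$ such that $q\in A$ and $q\Rightarrow a$ for all $a\in A$. In the deterministic case, the only shortcut for $q$ is $\{q\}$.

**Lemma 2.4.** *If $A$ is a shortcut for $q$, then $\bigoplus A\approx q$. In the deterministic case, $p\to p'$ implies $p\approx p'$.*

*Proof.* In each case, the given pair, its converse and $\Delta$ together form a weak simulation. ∎

## 3 Combinatory Logic

We first state what the theory says about a concrete rule format.

### 3.1 Applicative Specifications

An *$\mathcal{HO}$ specification* [Goncharov et al. 2023, §3.2] has exactly one rule for each $n$-ary operator $\mathsf f$ and each $W\subseteq\{1,\dots,n\}$. The rule is a *reduction rule* or a *function rule*:

$$\frac{(x_j\to y_j)_{j\in W}\quad (x_i\xrightarrow{z}y_i^z)_{i\notin W,\ z}}{\mathsf f(x_1,\dots,x_n)\to t}\qquad\qquad\frac{(x_j\to y_j)_{j\in W}\quad (x_i\xrightarrow{z}y_i^z)_{i\notin W,\ z}}{\mathsf f(x_1,\dots,x_n)\xrightarrow{x} t}.$$

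The label $z$ ranges over $x_1,\dots,x_n$, and in a function rule also over $x$. The target $t$ is any term in the variables of the rule. We omit unused premises.

These specifications are precisely the higher-order GSOS laws for $B(X,Y)=Y+Y^X$. For a value $v$, we write $v_a$ for $(\gamma v)(a)$. We write $p\Downarrow v$ if $p\Rightarrow v$ and $v$ is a value, and $p{\Downarrow}$ if such a $v$ exists.

A specification is *applicative* if it contains a constant $I$ and a binary application, written by juxtaposition, with the rules

$$I\xrightarrow{x}x,\qquad\frac{x_1\to y_1}{x_1x_2\to y_1x_2},\qquad\frac{x_1\xrightarrow{x_2}y}{x_1x_2\to y}.$$

Assumptions 2.1 then hold with $\delta p=I\,p$.

**Example 3.1.** The calculus $\mathrm{SKI}_u$ of Goncharov et al. has, besides $I$ and application, the rules

$$S\xrightarrow{x}S'(x),\qquad S'(x_1)\xrightarrow{x}S''(x_1,x),\qquad S''(x_1,x_2)\xrightarrow{x}(x_1x)(x_2x),$$

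$$K\xrightarrow{x}K'(x),\qquad K'(x_1)\xrightarrow{x}x_1.$$

The calculus $\mathrm{SKI}_\parallel$ adds Abramsky's parallel convergence test:

$$P\xrightarrow{x}P'(x),\qquad P'(x_1)\xrightarrow{x}x_1\parallel x,\qquad\frac{x_1\to y_1\quad x_2\to y_2}{x_1\parallel x_2\to y_1\parallel y_2},$$

together with $x_1\parallel x_2\to I$ whenever at least one argument is a value.

In applicative specifications, $\approx$ is Abramsky's applicative bisimilarity:

**Lemma 3.2.** *In an applicative specification, $p\lesssim q$ holds iff $p\,a_1\cdots a_k{\Downarrow}$ implies $q\,a_1\cdots a_k{\Downarrow}$ for all $k\ge0$ and all $a_i\in\Lambda$. Moreover, $p\approx q$ holds iff $p\lesssim q$ and $q\lesssim p$.*

### 3.2 The Classification

Let $D$ be the canonical solution of $D\cong[D\to D]_\bot$. It is a complete lattice whose elements are $\bot$ and $\mathrm{lam}(g)$ for continuous $g\colon D\to D$. Application is given by $\bot\cdot e=\bot$ and $\mathrm{lam}(g)\cdot e=g(e)$.

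For the target $t$ of a rule, let $t^\flat$ be obtained by replacing each $y_j$ with $x_j$ and each $y_i^z$ with the application $x_i\,z$.

**Definition 3.3.** Fix an applicative specification.

1. The rule for $(\mathsf f,W)$ is *weakly sound* if the following holds for all closed $\bar p$ with $p_i{\Downarrow}$ for every $i\notin W$. For a reduction rule, $\mathsf f(\bar p)\approx t^\flat(\bar p)$. For a function rule, $\mathsf f(\bar p){\Downarrow}$ and $\mathsf f(\bar p)\,a\approx t^\flat(\bar p,a)$ for all $a\in\Lambda$.
2. A *Scott semantics* interprets each operator by a continuous map $\mathsf f^D\colon D^n\to D$, with $I$ interpreted as $\mathrm{lam}(\mathrm{id})$ and application as $\cdot$. It is *adequate* if $[\![p]\!]\ne\bot\iff p{\Downarrow}$ for all closed $p$.
3. A *macro translation* assigns to each $n$-ary operator an $\mathrm{SKI}_\parallel$-term in $n$ variables, and fixes $I$ and application. It is *faithful* if every closed term converges exactly when its translation does.

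By Lemma 3.2, in an adequate Scott semantics $[\![p]\!]\le[\![q]\!]$ implies $p\lesssim q$. Likewise, a faithful translation reflects $\lesssim$.

**Theorem 3.4 (Classification).** *For an applicative $\mathcal{HO}$ specification, the following are equivalent:*

1. *Weak bisimilarity is a congruence.*
2. *$C[I\,p]{\Downarrow}\iff C[p]{\Downarrow}$ for all closed $p$ and all closed one-hole contexts $C$.*
3. *Every rule is weakly sound.*
4. *Weak similarity is a precongruence.*
5. *There is an adequate Scott semantics.*

*If the specification is finite, they are also equivalent to:*

6. *There is a faithful macro translation into $\mathrm{SKI}_\parallel$.*

The proof is in Section 5. Condition (3) is the rule-by-rule condition of Urbat et al. [2023], with identity of targets relaxed to $\approx$. After this relaxation, that condition is therefore also necessary.

**Example 3.5.** The rules of $\mathrm{SKI}_\parallel$ are weakly sound in every extension. The premise-free function rules give $\mathsf f(\bar p)\,a\to t(\bar p,a)$. For both application rules, and for the first rule of $\parallel$, the term $t^\flat$ is the source of the rule. Finally, $p_1\parallel p_2\Rightarrow I$ if either argument converges.

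**Example 3.6.** Let $s,t$ be closed $\mathrm{SKI}_u$-terms. Add an operator with $\mathsf f(x)\to s$ if $x$ reduces, and $\mathsf f(x)\to t$ if $x$ is a value. If the resulting language is compositional, then $s\approx\mathsf f(I\,I)\approx\mathsf f(I)\approx t$. Conversely, if $s\approx t$, both new rules are weakly sound.

For divergent $s$, the language is thus compositional iff $t$ diverges. Compositionality of finite specifications is therefore undecidable, and no decidable rule format captures it exactly.

## 4 Compositionality of Weak Bisimilarity

We return to an arbitrary law satisfying Assumptions 2.1.

**Definition 4.1.** An operator $\mathsf f$ is *insensitive* if

$$\mathsf f(\dots,\textstyle\bigoplus A,\dots)\approx\mathsf f(\dots,q,\dots)$$

for every argument position, all closed terms in the other positions, every $q\in\Lambda$, and every shortcut $A$ for $q$.

In the deterministic case this is condition (1.1).

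**Theorem 4.2.** *Weak bisimilarity is a congruence if and only if every operator is insensitive.*

The condition applies to all operators, including auxiliary ones that occur in the targets of rules. This is why a condition on single delays can control whole computations.

### 4.1 Proof of the Criterion

Necessity follows from Lemma 2.4. For sufficiency we need four lemmas. The first is the only one that uses (di)naturality.

For a relation $R$, put $(b,b')\in\overline BR$ in either of the following cases:

- $b,b'\in T\Lambda$, and each element of $b$ is $R$-related to some element of $b'$;
- $b,b'\in F(\Lambda,\Lambda)$ and $(b,b')\in F[R,R]$.

**Lemma 4.3.** *Let $R$ be compatible. If $p_i\mathrel R q_i$ and $(\gamma p_i,\gamma q_i)\in\overline BR$ for all $i$, then $(\gamma\mathsf f(\bar p),\gamma\mathsf f(\bar q))\in\overline BR$.*

*Proof.* Put $b_i^1=\gamma p_i$. There are $c_i\in B(R,R)$ and $b_i^2\le\gamma q_i$ such that

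$$B(\mathrm{id},r_k)(c_i)=B(r_k,\mathrm{id})(b_i^k)\qquad(k=1,2).$$

For values, take a witness and $b_i^2=\gamma q_i$. Otherwise choose a partner in $\gamma q_i$ for each successor of $p_i$. Let $c_i$ be the set of resulting pairs and $b_i^2$ the set of partners.

The relation $R$ is a subalgebra of $\Lambda\times\Lambda$, so it has an evaluation map $\mathrm{ev}_R\colon\Sigma^\star(R+R)\to R$. Put $x_i=(p_i,q_i)$ and

$$c=B(\mathrm{id},\mathrm{ev}_R)\bigl(\rho_{R,R}(\mathsf f((x_i,c_i)_i))\bigr).$$

Since $r_k$ is a homomorphism, $r_k\circ\mathrm{ev}_R=\mathrm{ev}\circ\Sigma^\star(r_k+\mathrm{id})\circ\Sigma^\star(\mathrm{id}+r_k)$. Naturality and then (2.1) give

$$\begin{aligned}B(\mathrm{id},r_k)(c)&=B(\mathrm{id},\mathrm{ev}\circ\Sigma^\star(r_k+\mathrm{id}))\bigl(\rho_{R,\Lambda}(\mathsf f((x_i,B(r_k,\mathrm{id})(b_i^k))_i))\bigr)\\&=B(r_k,\mathrm{id})\bigl(\hat\rho(\mathsf f((r_kx_i,b_i^k)_i))\bigr).\end{aligned}$$

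For $k=1$, the value of $\hat\rho$ here is $\gamma\mathsf f(\bar p)$. For $k=2$, it is some $b\le\gamma\mathsf f(\bar q)$, by monotonicity. Thus $c$ shows that $(\gamma\mathsf f(\bar p),b)\in\overline BR$. This remains true when $b$ is enlarged to $\gamma\mathsf f(\bar q)$. ∎

From now on, assume that all operators are insensitive. Let $E$ be the least congruence containing $\approx$. We must show that $E\subseteq{\approx}$.

Call a weak simulation $S$ *tight* if $S\subseteq E$ and the value $w$ in Definition 2.3(2) can always be chosen with $p\mathrel S w$. Let $\sqsubseteq$ be the union of all tight simulations.

**Lemma 4.4.** *The relation $\sqsubseteq$ is a tight simulation and a preorder, and it contains $\approx$.*

*Proof.* Unions of tight simulations are tight.

Suppose that $p\approx q$ and $p$ is a value. Any reduction $q\Rightarrow w$ must be matched by $p\Rightarrow p$, so $p\approx w$. Hence $\approx$ is tight, and $\sqsubseteq$ is reflexive.

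For transitivity, let $S,S'$ be tight and $p\mathrel S q\mathrel{S'}r$. Reductions of $p$ are matched as usual. If $p$ is a value, choose a value $w$ with $q\Rightarrow w$, $p\mathrel S w$ and $(\gamma p,\gamma w)\in F[S]$. Then $r\Rightarrow r'$ with $w\mathrel{S'}r'$. Further, $r'\Rightarrow w'$ for a value $w'$ with $w\mathrel{S'}w'$ and $(\gamma w,\gamma w')\in F[S']$. By Lemma 2.2 and transitivity of $E$, the relation $S;S'$ is tight. ∎

The next lemma lets us replace an argument by a reduct in the same $E$-class.

**Lemma 4.5.** *If $q\Rightarrow q'$ and $q\mathrel E q'$, then $\mathsf f(\dots,q',\dots)\sqsubseteq\mathsf f(\dots,q,\dots)$.*

*Proof.* Let $R$ be the least compatible relation containing all pairs $(\delta u',u)$ with $u\to u'$ and $u\mathrel E u'$. Since $\delta u'\approx u'$, we have $R\subseteq E$.

Every pair $(a,b)\in R$ satisfies $(\gamma a,\gamma b)\in\overline BR$, by induction on the generation of $R$. For a generator, this holds because $\gamma(\delta u')=\{u'\}\subseteq\gamma u$ and $R$ is reflexive. The induction step is Lemma 4.3. Since $F[R,R]\subseteq F[R]$, the relation $R$ is a tight simulation.

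Consequently, whenever $u\to u'$ and $u\mathrel E u'$,

$$\mathsf f(\dots,u',\dots)\approx\mathsf f(\dots,\delta u',\dots)\sqsubseteq\mathsf f(\dots,u,\dots). \tag{4.1}$$

In the deterministic case, Lemma 2.4 shows that (4.1) applies to every step of $q\Rightarrow q'$.

In the nondeterministic case, put $u=\bigoplus\{q,q'\}$. Then $u\to q'$ and $u\approx q\mathrel E q'$, so (4.1) applies with $u'=q'$. Insensitivity gives $\mathsf f(\dots,u,\dots)\approx\mathsf f(\dots,q,\dots)$. ∎

Let $H$ be the *Howe closure* of $\sqsubseteq$, the least relation closed under the rule

$$\frac{p_1\mathrel H q_1\quad\cdots\quad p_n\mathrel H q_n\qquad\mathsf f(\bar q)\sqsubseteq q}{\mathsf f(\bar p)\mathrel H q}.$$

Since $\sqsubseteq$ is a preorder, $H$ is compatible and $H;{\sqsubseteq}\subseteq H$. In particular, ${\sqsubseteq}\subseteq H$. Induction on the rule gives $H\subseteq E$.

**Lemma 4.6.** *Let $p\mathrel H q$.*

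1. *If $p\to p'$, then $q\Rightarrow q'$ for some $q'$ with $p'\mathrel H q'$.*
2. *If $p$ is a value, then $q\Rightarrow w$ for some value $w$ with $p\mathrel H w$ and $(\gamma p,\gamma w)\in F[H,H]$.*

*Proof.* We use structural induction on $p=\mathsf f(\bar p)$. Choose $\bar q$ with $p_i\mathrel H q_i$ and $\mathsf f(\bar q)\sqsubseteq q$. We construct terms $\hat q_i$ such that

$$p_i\mathrel H\hat q_i,\qquad(\gamma p_i,\gamma\hat q_i)\in\overline BH,\qquad\mathsf f(\dots,\hat q_i,\dots)\sqsubseteq\mathsf f(\dots,q_i,\dots), \tag{4.2}$$

where the last relation holds for all closed terms in the other positions.

*Suppose that $p_i$ reduces.* By induction, each successor $p'$ of $p_i$ has a partner $q'$ with $q_i\Rightarrow q'$ and $p'\mathrel H q'$. In the deterministic case $q'\approx q_i$, so we may take $q'=q_i$. Let $A_i$ consist of $q_i$ and the chosen partners. It is a shortcut for $q_i$. Put $\hat q_i=\bigoplus A_i$. The three claims in (4.2) follow, respectively, from $q_i\approx\hat q_i$, from the choice of $A_i$, and from insensitivity.

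*Suppose that $p_i$ is a value.* Let $\hat q_i$ be the value supplied by the induction hypothesis. This gives the first two claims. Both $q_i$ and $\hat q_i$ are $H$-related to $p_i$, so $q_i\mathrel E\hat q_i$. Lemma 4.5 gives the third claim.

Put $r=\mathsf f(\hat q_1,\dots,\hat q_n)$. By (4.2), compatibility and Lemma 4.3,

$$p\mathrel H r\qquad\text{and}\qquad(\gamma p,\gamma r)\in\overline BH.$$

Replacing one argument at a time gives $r\sqsubseteq\mathsf f(\bar q)\sqsubseteq q$.

If $p\to p'$, then $r\to r'$ with $p'\mathrel H r'$. Hence $q\Rightarrow q'$ with $r'\sqsubseteq q'$, and $p'\mathrel H q'$.

If $p$ is a value, then so is $r$, and $(\gamma p,\gamma r)\in F[H,H]$. Tightness gives a value $w$ with $q\Rightarrow w$, $r\sqsubseteq w$ and $(\gamma r,\gamma w)\in F[\sqsubseteq]$. Thus $p\mathrel H w$, and Lemma 2.2 yields

$$(\gamma p,\gamma w)\in F[H,\,H;{\sqsubseteq}]\subseteq F[H,H].\qquad∎$$

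*Proof of Theorem 4.2.* Since $H\subseteq E$ and $F[H,H]\subseteq F[H]$, Lemma 4.6 shows that $H$ is a tight simulation. Hence $H={\sqsubseteq}$, and $\sqsubseteq$ is a precongruence.

Its intersection with its converse is a congruence containing $\approx$, and therefore contains $E$. As ${\sqsubseteq}\subseteq E$, we obtain $E={\sqsubseteq}$. So $E$ is a symmetric weak simulation, and $E\subseteq{\approx}$. ∎

With nondeterminism, the rule-by-rule condition is no longer necessary, even up to $\approx$.

**Example 4.7.** Extend $\mathrm{SKI}_u$ by choice operators of all positive arities and by an operator $\mathsf e$ that evaluates its argument:

$$\frac{x\to y}{\mathsf e(x)\to\mathsf e(y)}\qquad\qquad\frac{x\text{ is a value}}{\mathsf e(x)\to K'(x)}.$$

The term $q=\bigoplus\{K,I\}$ reduces to a value, but no reduct of $\maths{}\mathsf e(q)$ is weakly bisimilar to $K'(q)$. So the second rule fails when its transitions are read as weak ones.

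Nevertheless, the language is compositional. Let $R$ be the least symmetric compatible relation containing $(\bigoplus A,u)$ for all shortcuts $A$ for $u$. The two conclusions of Lemma 4.6 hold with $R$ in place of $H$, by induction on the generation of $R$:

- For generators, each side can reproduce the transitions of the other. Values map $R$-related inputs to $R$-related outputs because their rules have no premises.
- For choice and for the value-forming operators, the same rule applies on both sides.
- For application and $\mathsf e$, apply the induction hypothesis to the first argument, whose reductions both operators propagate.

Thus $R\subseteq{\approx}$, every operator is insensitive, and Theorem 4.2 applies.

### 4.2 Variable Binding

We now use the presheaf setting of Goncharov et al. [2023, §5]. The category is $\mathbf{Set}^{\mathbb F}$, where $\mathbb F$ is the category of finite cardinals. The syntax functor consists of the presheaf $V$ of variables and operators with finitely many arguments, each binding finitely many variables. The behaviour is

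$$B(X,Y)=\langle\!\langle X,Y\rangle\!\rangle\times(Y+F(X,Y)),\qquad F(X,Y)=Y^X+1,$$

where $\langle\!\langle X,Y\rangle\!\rangle(n)$ is the set of natural transformations $X^n\to Y$. The first component of the operational model gives a substitution operation $p[u]$.

Relations are now subpresheaves of $\Lambda\times\Lambda$. Weak simulations $S$ must also satisfy $p[u]\mathrel S q[u]$ whenever $p\mathrel S q$.

**Theorem 4.8.** *Consider a $V$-pointed higher-order GSOS law for these functors. Suppose that*

1. *$p\to p'$ implies $p[u]\to p'[u]$, and*
2. *there is a natural map $\delta\colon\Lambda\to\Lambda$ with $\delta p\to p$ and $(\delta p)[u]=\delta(p[u])$.*

*Then $\approx$ is a congruence iff every operator satisfies (1.1) on all open terms.*

For example, the two hypotheses hold in the call-by-name $\lambda$-calculus, with $\delta p=(\lambda x.x)\,p$.

*Proof.* We repeat the deterministic argument stagewise, treating variables as constants. To the condition $(\gamma p,\gamma q)\in\overline BR$ we add that $p[u]\mathrel R q[u']$ for all componentwise $R$-related $u,u'$. This says precisely that the first components have a witness in $\langle\!\langle R,R\rangle\!\rangle$. The following points need attention.

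Lemma 2.2 holds because $F(X,-)$ preserves pullbacks. Lemma 2.4 holds because, by hypothesis (1), reduction is closed under substitution. The proof of Lemma 4.3 is unchanged: a compatible relation is a $\Sigma$-algebra, hence $V$-pointed, and its projections preserve the points. Lemma 4.4 is unchanged.

For Lemma 4.5 we use the theorem of Goncharov et al. [2023, §4.1 and §5] that strong bisimilarity $\sim$ is a congruence in this setting. Its hypothesis on $\Sigma$, preservation of reflexive coequalizers, holds for all binding signatures. By (1) and (2), the pairs $(a,\delta a')$ with $a\to a'$, together with $\Delta$, form a strong bisimulation. Hence

$$\mathsf f(\dots,a,\dots)\sim\mathsf f(\dots,\delta a',\dots)\approx\mathsf f(\dots,a',\dots),$$

which gives (4.1).

The Howe closure is closed under renaming, since $\sqsubseteq$ and the operators are. Add to Lemma 4.6 the conclusion that $p[u]\mathrel H q[u']$ for all $H$-related $u,u'$. By determinism $q_i\approx\hat q_i$, so the induction hypothesis gives

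$$p_i[u]\mathrel H q_i[u']\approx\hat q_i[u'].$$

Thus (4.2) holds for the extended $\overline B$. Lemma 4.3 then gives $p[u]\mathrel H r[u']\sqsubseteq q[u']$, which is the new conclusion. The rest of the proof is unchanged. ∎

## 5 Scott Semantics

Throughout this section we fix an applicative $\mathcal{HO}$ specification.

### 5.1 The Domain

We use the following standard facts about $D$ [Abramsky and Ong 1993]. The map $\mathrm{lam}$ is an order isomorphism from $[D\to D]$ onto $D\setminus\{\bot\}$, so application preserves arbitrary joins in its first argument. The maps

$$\pi_0(d)=\bot,\qquad\pi_{n+1}(\bot)=\bot,\qquad\pi_{n+1}(\mathrm{lam}(g))=\mathrm{lam}(\pi_n\circ g\circ\pi_n)$$

are continuous and idempotent, have finite images, and form an increasing chain with join $\mathrm{id}$.

**Lemma 5.1.** *There is a relation $\lhd\subseteq D\times\Lambda$ with the following properties.*

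1. *$d\lhd q$ iff either $d=\bot$, or $q\Downarrow w$ and $d\cdot e\lhd w_r$ whenever $e\lhd r$.*
2. *Each set $\{d\mid d\lhd q\}$ is closed downwards and under arbitrary joins.*
3. *If $d\lhd q$ and $q\lesssim q'$, then $d\lhd q'$.*

If $q\Downarrow w$, then $q\,r\approx w_r$. Hence $d\lhd q$ and $e\lhd r$ imply $d\cdot e\lhd q\,r$.

### 5.2 The Canonical Semantics

A domain element does not record whether a term is about to reduce. We therefore interpret an operator by joining all of its rules that could apply.

**Definition 5.2.** Interpret application as $\cdot$. The *canonical semantics* interprets the other operators by the least continuous solution of the equations

$$\mathsf f^D(\bar d)=\bigsqcup\{\,r_{\mathsf f,W}(\bar d)\mid d_i\ne\bot\text{ for all }i\notin W\,\}. \tag{5.1}$$

If the rule for $(\mathsf f,W)$ has target $t$, then

$$r_{\mathsf f,W}(\bar d)=\begin{cases}(t^\flat)^D(\bar d)&\text{for a reduction rule,}\\ \mathrm{lam}\bigl(e\mapsto(t^\flat)^D(\bar d,e)\bigr)&\text{for a function rule.}\end{cases}$$

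The condition $d\neq\bot$ is Scott open. So the system is continuous, and its least solution is the join of its Kleene iterates. We have $I^D=\mathrm{lam}(\mathrm{id})$, and application satisfies (5.1) as well.

**Lemma 5.3.** *If $p\to p'$, then $[\![p']\!]\le[\![p]\!]$. If $p$ is a value, then $[\![p]\!]\ne\bot$ and $[\![p_a]\!]\le[\![p]\!]\cdot[\![a]\!]$ for all $a$.*

*Proof.* We use induction on $p=\mathsf f(\bar p)$. Let $W$ be the set of positions of the reducing arguments. By induction, $[\![p_i]\!]\ne\bot$ for $i\notin W$. Hence $[\![p]\!]\ge r_{\mathsf f,W}([\![\bar p]\!])$.

The actual target of the transition substitutes successors for the variables $y_j$, and results of applications for the variables $y_i^z$. By induction, their denotations lie below the corresponding entries in $(t^\flat)^D$. Monotonicity gives both claims. ∎

**Proposition 5.4.** *If all rules are weakly sound, then the canonical semantics is adequate, and $\lesssim$ is a precongruence.*

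*Proof.* We first show that every operator preserves $\lhd$:

$$d_i\lhd q_i\text{ for all }i\quad\Longrightarrow\quad\mathsf f^D(\bar d)\lhd\mathsf f(\bar q). \tag{5.2}$$

For application this was noted above. For the other operators, Lemma 5.1(2) lets us argue by induction on the Kleene iterates. The initial iterate is $\bot$. If one iterate preserves $\lhd$, then so does every term interpreted using it.

Consider a set $W$ that contributes to the next iterate in (5.1). For $i\notin W$ we have $d_i\neq\bot$, and therefore $q_i{\Downarrow}$. So weak soundness applies. For a reduction rule it gives

$$r_{\mathsf f,W}(\bar d)\lhd t^\flat(\bar q)\approx\mathsf f(\bar q).$$

For a function rule it gives $\mathsf f(\bar q)\Downarrow w$ for some $w$, and for all $e\lhd a$,

$$r_{\mathsf f,W}(\bar d)\cdot e\lhd t^\flat(\bar q,a)\approx\mathsf f(\bar q)\,a\approx w_a.$$

In both cases $r_{\mathsf f,W}(\bar d)\lhd\mathsf f(\bar q)$. Taking joins proves (5.2).

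It follows that $[\![p]\!]\lhd p$ for all $p$. Thus $[\![p]\!]\ne\bot$ implies $p{\Downarrow}$. The converse follows from Lemma 5.3, so the semantics is adequate.

Next we show that

$$p\lesssim q\iff[\![p]\!]\lhd q. \tag{5.3}$$

The forward direction follows from Lemma 5.1(3). For the converse, the relation on the right is a weak simulation. Indeed, if $p\to p'$, then $[\![p']\!]\le[\![p]\!]\lhd q$. If $p$ is a value, then $q\Downarrow w$ and $[\![p_a]\!]\le[\![p]\!]\cdot[\![a]\!]\lhd w_a$ for all $a$.

Together, (5.2) and (5.3) show that $\lesssim$ is compatible. ∎

### 5.3 A Universal Language

By Example 3.5 and Proposition 5.4, the canonical semantics of $\mathrm{SKI}_\parallel$ is adequate. It gives the combinators their usual meanings, and

$$d\parallel^D e=\begin{cases}\bot&\text{if }d=e=\bot,\\ I^D&\text{otherwise.}\end{cases}$$

These interpretations are the same in every extension, because their equations mention no other operators.

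Call a map $D^n\to D$ *definable* if an $\mathrm{SKI}_\parallel$-term in $n$ variables denotes it. For $c\in D$, let $\chi_c(d)$ be $I^D$ if $c\le d$, and $\bot$ otherwise.

**Lemma 5.5.**

1. *If $g(\bar d,e)$ is definable, then so are $\mathrm{lam}(e\mapsto g(\bar d,e))$ and the least fixed point of $e\mapsto g(\bar d,e)$, as functions of $\bar d$.*
2. *Binary join is definable. So is the guard that sends $(d,e)$ to $e$ if $d\ne\bot$, and to $\bot$ otherwise.*
3. *For every $n$ and every $c\in\pi_n(D)$, both $c$ and $\chi_c$ are definable.*

**Proposition 5.6.** *In the canonical semantics of a finite specification, every operator is definable.*

*Proof.* For each operator $\mathsf f$ other than application, introduce an unknown $u_{\mathsf f}\in D$. On the right of (5.1), replace each $\mathsf g^D(e_1,\dots,e_m)$ by $u_{\mathsf g}\cdot e_1\cdots e_m$, and then abstract over $\bar d$. This gives a finite system of equations for the $u_{\mathsf f}$. By Lemma 5.5, its right-hand sides are definable.

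By Bekić's theorem, the least solution of a finite continuous system is obtained by nesting least fixed points in one variable. So every $u_{\mathsf f}$ is definable. Induction on $k$ shows that the $k$-th iterate of $u_{\mathsf f}$, applied to $\bar d$, is the $k$-th iterate of $\mathsf f^D$ at $\bar d$. Hence $\mathsf f^D(\bar d)=u_{\mathsf f}\cdot d_1\cdots d_n$. ∎

*Proof of Theorem 3.4.*

(2)⇒(1). Apply (2) to the contexts $\mathsf f(\dots,[\ ],\dots)\,a_1\cdots a_k$. By Lemma 3.2, every operator is insensitive. Theorem 4.2 applies.

(1)⇒(3). Consider the rule for $(\mathsf f,W)$ and terms $\bar p$ with $p_i\Downarrow v_i$ for $i\notin W$. Put $q_i=v_i$ for $i\notin W$, and $q_j=I\,p_j$ for $j\in W$. Then $\mathsf f(\bar q)\approx\mathsf f(\bar p)$, and the given rule is the one that applies to $\mathsf f(\bar q)$.

Its target substitutes $q_k$ for $x_k$, $p_j$ for $y_j$, and $(v_i)_{q_k}$ for $y_i^{x_k}$. A function rule on input $a$ also substitutes $a$ for $x$ and $(v_i)_a$ for $y_i^x$. We have

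$$q_k\approx p_k,\qquad(v_i)_{q_k}\approx v_i\,q_k\approx p_i\,p_k,\qquad(v_i)_a\approx p_i\,a.$$

By congruence, the target is weakly bisimilar to $t^\flat(\bar p)$ or $t^\flat(\bar p,a)$, respectively. For a function rule, $\mathsf f(\bar q)$ is a value, so $\mathsf f(\bar p){\Downarrow}$. Hence the rule is weakly sound.

(3)⇒(4) and (3)⇒(5) are Proposition 5.4.

(4)⇒(1) follows from Lemma 3.2.

(5)⇒(2) holds because $[\![I\,p]\!]=[\![p]\!]$.

(3)⇒(6), for finite specifications. Translate $I$ and application to themselves, and each other operator to a term defining it, as in Proposition 5.6. The translation preserves denotations. It is faithful because both canonical semantics are adequate.

(6)⇒(5). Interpret each operator by the denotation of its macro, and use adequacy for $\mathrm{SKI}_\parallel$. ∎

**Corollary 5.7.** *Let $L$ be an $\mathcal{HO}$ specification that extends $\mathrm{SKI}_\parallel$ and satisfies condition (2) of Theorem 3.4.*

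1. *The canonical semantics is fully abstract: $p\lesssim q$ iff $[\![p]\!]\le[\![q]\!]$.*
2. *The extension is conservative: on $\mathrm{SKI}_\parallel$-terms, weak similarity is the same in both languages.*
3. *If $L$ is finite, then each operator $\mathsf f$ has a closed $\mathrm{SKI}_\parallel$-term $U_{\mathsf f}$ with $\mathsf f(\bar p)\approx U_{\mathsf f}\,p_1\cdots p_n$ for all closed $L$-terms $\bar p$.*

*Proof.* (1) One direction follows from adequacy. For the other, let $p\lesssim q$ and $c=\pi_n[\![p]\!]$. By Lemma 5.5, some term $t(x)$ defines $\chi_c$. Adequacy gives $t(p){\Downarrow}$, and precongruence gives $t(q){\Downarrow}$. Thus $c\le[\![q]\!]$. Now take the join over $n$.

(2) Apply (1) to both $L$ and $\mathrm{SKI}_\parallel$.

(3) Proposition 5.6 and Lemma 5.5(1) give a term $U_{\mathsf f}$ for which the two sides have equal denotations. ∎

## 6 Conclusions and Future Work

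For the laws considered here, weak bisimilarity is a congruence exactly when no operator can detect a delay or shortcut in an argument. In the deterministic rule format, this is also exactly the condition for an adequate Scott semantics. The finite specifications satisfying it are those that translate faithfully into combinatory logic with parallel convergence.

Three questions remain. The first is whether the criterion extends to probabilistic reduction, where weak transitions involve limits. The second is whether it extends to programs that can both reduce and act as values, as allowed by the full nondeterministic behaviour functor of Goncharov et al. [2023]. The third is whether the compositional nondeterministic languages have a universal member. Example 4.7 shows that the rule-by-rule argument of Section 5 cannot answer this directly.

## A Appendix

### Proof of Lemma 2.2

For the monotonicity claims, transport a witness along the relevant inclusion. Reflexivity of $F[\Delta]$ follows from $\Delta\cong\Lambda$.

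Let $c\in F(R,S)$ witness $(b_1,b_2)\in F[R,S]$, and let $d\in F(\Lambda,S')$ witness $(b_2,b_3)\in F[S']$. Put $d'=F(r_2,\mathrm{id})(d)\in F(R,S')$. Then

$$F(\mathrm{id},s_2)(c)=F(r_2,\mathrm{id})(b_2)=F(\mathrm{id},s'_1)(d').$$

Since $F(R,-)$ preserves weak pullbacks, $c$ and $d'$ are the projections of an element of $F(R,S\times_\Lambda S')$. Its image in $F(R,\,S;S')$ witnesses $(b_1,b_3)$. ∎

### Proof of Lemma 3.2

By the application rules, $p\,a\,\bar a$ converges iff $p\Downarrow v$ for some $v$ and $v_a\,\bar a$ converges. Let $Q$ be the relation defined by the convergence condition in the lemma. Induction on the number of arguments shows that every weak simulation is contained in $Q$.

Conversely, let $p\mathrel Q q$. If $p\to p'$, then $p'\mathrel Q q$. If $p$ is a value, then $q\Downarrow w$ for some $w$, and $p_a\mathrel Q w_a$ for all $a$. So $Q$ is a weak simulation. The same argument applies to the intersection of $Q$ with its converse, which is symmetric. ∎

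### Proof of Lemma 5.1

We follow Pitts [1996]. Let $\mathcal R$ be the set of relations satisfying (2) and (3). It is closed under intersections, so it is a complete lattice. For $R,S\in\mathcal R$, let $\Phi(R,S)$ consist of the pairs $(d,q)$ such that either $d=\bot$, or $q\Downarrow w$ and $(d\cdot e,w_r)\in S$ for all $(e,r)\in R$.

Then $\Phi(R,S)\in\mathcal R$. Property (2) uses determinism and the preservation of joins by application. Property (3) uses the definition of $\lesssim$. The map $\Phi$ is antitone in $R$ and monotone in $S$.

The Knaster–Tarski theorem on $\mathcal R^{\mathrm{op}}\times\mathcal R$ gives a least pair $(R^-,R^+)$ with

$$R^+=\Phi(R^-,R^+),\qquad R^-=\Phi(R^+,R^-).$$

The swapped pair also solves these equations, so $R^+\subseteq R^-$.

We show by induction on $n$ that $d\mathrel{R^-}q$ implies $\pi_nd\mathrel{R^+}q$. This is clear if $n=0$ or $d=\bot$. Otherwise $q\Downarrow w$ for some $w$. If $e\mathrel{R^-}r$, then $\pi_ne\mathrel{R^+}r$ by induction. Hence $d\cdot\pi_ne\mathrel{R^-}w_r$, and induction again gives

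$$\pi_{n+1}(d)\cdot e=\pi_n(d\cdot\pi_ne)\mathrel{R^+}w_r.$$

Thus $\pi_{n+1}d\mathrel{R^+}q$. Taking joins gives $R^-\subseteq R^+$, and we put ${\lhd}=R^+$. ∎

### Proof of Lemma 5.5

(1) Every term has the same denotation as an applicative combination of variables and $S,K,I,P$. Use bracket abstraction: $[x]x=I$, $[x]t=K\,t$ for other atoms $t$, and $[x](t\,u)=S([x]t)([x]u)$. By induction, $[x]t$ denotes $\mathrm{lam}$ of the function denoted by $t$.

For fixed points, suppress the parameters and put $\omega=\mathrm{lam}(e\mapsto g(e\cdot e))$. Then $\omega\cdot\omega$ is definable and is a fixed point of $g$. It is the join of the elements $a_n=\pi_n\omega\cdot\pi_n\omega$. These satisfy $a_0=\bot$ and

$$a_{n+1}\le\omega\cdot\pi_n\omega=g(a_n).$$

So $\omega\cdot\omega$ is the least fixed point.

(2) The guard is $(d\parallel^Dd)\cdot e$. For join, take the least $j$ with

$$j=\mathrm{lam}\Bigl(d\mapsto\mathrm{lam}\bigl(e\mapsto(d\parallel^De)\cdot\mathrm{lam}(a\mapsto j\cdot(d\cdot a)\cdot(e\cdot a))\bigr)\Bigr).$$

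Its $k$-th iterate sends $d,e$ to $\theta_k(d\sqcup e)$, where $\theta_0=\bot$, $\theta_{k+1}(\bot)=\bot$ and $\theta_{k+1}(\mathrm{lam}(g))=\mathrm{lam}(\theta_k\circ g)$. Since $\pi_k\le\theta_k\le\mathrm{id}$, we obtain $j\cdot d\cdot e=d\sqcup e$.

(3) We use induction on $n$. The element $\bot$ is the least fixed point of the identity, and $\chi_\bot$ is constantly $I^D$.

Let $c=\mathrm{lam}(g)\in\pi_{n+1}(D)$, so that $g=\pi_n\circ g\circ\pi_n$. Since $\pi_nd$ is the greatest element of $\pi_n(D)$ below $d$,

$$g(d)=\bigsqcup_{a\in\pi_n(D)}\chi_a(d)\cdot g(a).$$

This is a finite join of definable maps, so $c$ is definable.

Finally, $c\le d$ holds iff $d\ne\bot$ and $g(a)\le d\cdot a$ for all $a\in\pi_n(D)$. So $\chi_c(d)$ is obtained by guarding $I^D$ with $d$ and with the finitely many elements $\chi_{g(a)}(d\cdot a)$. ∎
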